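\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Linear Matroid Union at the Speed of Gaussian Elimination}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}

\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nnz}{nnz}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Greedy}{\textsf{Greedy}}

\begin{document}

\maketitle

\begin{abstract}
We study how quickly the columns of a matrix can be divided into linearly independent sets.
In the \textsf{$k$-Union} problem, the input is an $r\times n$ matrix $A$ with positive weights on its columns, and the goal is to find $k$ disjoint independent sets of columns of maximum total weight.
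It contains two problems of Edmonds from 1965: \textsf{Covering}, which asks to partition the columns into the fewest independent sets, and \textsf{Packing}, which asks for the largest number of disjoint bases.

The intersection and parity problems for linear matroids can be solved in $O(nr^{\omega-1})$ time, the cost of Gaussian elimination on $A$, where $\omega$ is the exponent of matrix multiplication.
No such bound was known for union.
The usual algebraic encoding multiplies the dimension by $k$, and the algorithm of [Cheung, Kwok, and Lau, JACM 2013] takes $\tO(nrk+k^3r^3)$ time to pack $k$ bases.

Our main result is a randomized algorithm solving \textsf{$k$-Union} over any field in $\tO(\nnz(A)+\opt\cdot r^{\omega-1})$ time.
Here $\nnz(A)$ is the number of nonzero entries of $A$, and $\opt\le\min(n,kr)$ is the number of columns in the output.
It follows that \textsf{Covering} can be solved in $\tO(nr^{\omega-1})$ time, and \textsf{Packing} in $\tO(\nnz(A)+kr^\omega)$ time when the optimum is $k$.
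Up to logarithmic factors, the last bound is the time needed to read $A$ and check the $k$ bases by elimination.

The algorithm shares a theme with that of [Akmal and Jin, ICALP 2023] for bounded edge connectivity: replace a generic random matrix by one built from low-rank factors, and compute only with the factors.
We encode \textsf{$k$-Union} by a matrix which has rank at most $2r$ after an entrywise rescaling, however large $k$ is.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Matroid union is one of the founding problems of combinatorial optimization, and it began as a question about matrices.
Let $A$ be an $r\times n$ matrix of rank $r$, and call a set of its columns \emph{$k$-partitionable} if it is a union of $k$ disjoint linearly independent sets.
In the \textsf{$k$-Union} problem, we receive $A$, the integer $k$, and a positive weight for each column.
We must output a $k$-partitionable set of maximum weight, together with a partition of it.
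Every such set has the same size, which we denote by $\opt$.

Two unweighted versions are especially well known.
In \textsf{Covering}, we must partition all the columns into as few independent sets as possible \cite{Edm65a}.
In \textsf{Packing}, we must find as many disjoint bases among the columns as possible \cite{Edm65b}.
When $A$ is the incidence matrix of a graph, these are the problems of computing arboricity and of packing spanning trees.

How fast can we hope to solve these problems?
For $k=1$ we only need a basis, which Gaussian elimination finds in $O(nr^{\omega-1})$ time, where $\omega<2.372$ is the exponent of matrix multiplication \cite{ADV25}.
Cheung, Kwok, and Lau \cite{CKL13} improved this, in the unweighted case, to $\tO(\nnz(A)+r^\omega)$ time.\footnote{We write $\nnz(A)$ for the number of nonzero entries of $A$, and $\tO(\cdot)$ hides factors polylogarithmic in $n$.}
Remarkably, the $O(nr^{\omega-1})$ bound also holds for linear matroid intersection \cite{Har09} and linear matroid parity \cite{CLL14}.

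Union has not kept up, even though it reduces to intersection.
The reduction makes $k$ copies of the matroid, so the dimension grows from $r$ to $kr$, and the cost of linear algebra grows like $k^\omega$.
This loss can be very large.
When a dense matrix with $n=kr$ columns is to be split into $k$ bases, the reduction leads to an $n\times n$ matrix and takes $n^\omega$ time, while the input has only $nr$ entries.
The gap is visible in \cite{CKL13}, which treats intersection, parity, and union side by side, and we record it as two questions.

\begin{problem}
\label{prob:cover}
Can \textsf{Covering} be solved in $\tO(nr^{\omega-1})$ time, like intersection and parity?
\end{problem}

\begin{problem}
\label{prob:union}
Can \textsf{$k$-Union} be solved in $\tO(\nnz(A)+kr^\omega)$ time, that is, with one rank computation's worth of work for each set in the output?
\end{problem}

\subsection{Our Contribution}

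We answer both questions affirmatively, over every field.
Our algorithms are randomized and correct with high probability, and our time bounds count the expected number of field operations and ordinary machine operations.

\begin{restatable}{theorem}{unionthm}
\label{thm:union}
For every positive integer $k$, \textsf{$k$-Union} can be solved in $\tO(\nnz(A)+\opt\cdot r^{\omega-1})$ time.
\end{restatable}

\noindent Since $\opt\le kr$, this settles \Cref{prob:union}.
Searching over $k$ then gives our second result, which settles \Cref{prob:cover}.

\begin{restatable}{theorem}{coverthm}
\label{thm:cover}
\textsf{Covering} can be solved in $\tO(nr^{\omega-1})$ time.
\textsf{Packing} can be solved in $\tO(\nnz(A)+k^*r^\omega)$ time, where $k^*$ is the maximum number of disjoint bases.
\end{restatable}

\noindent We prove no lower bounds.
However, a smaller exponent of $r$ in \Cref{thm:union} would improve the best known algorithm for matrix rank, which is the case $k=1$.

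\subsection{Comparison to Previous Results}
\label{subsec:related}

\subsubsection*{Algorithms for Linear Matroids}

Cunningham \cite{Cun86} gave augmenting path algorithms for matroid partition and analyzed them for linear matroids.
Cheung, Kwok, and Lau \cite{CKL13} solved \textsf{Packing} in $\tO(nrk+k^3r^3)$ time, where $k$ is the optimum.
Combining the generic representation of a union \cite{PW70} with random sampling and Harvey's technique \cite{Har09} gives roughly $\nnz(A)+(kr)^\omega$ time.
We have not seen this last bound in print, but we regard it as the one to beat.
\Cref{thm:union} improves its second term by a factor of $k^{\omega-1}$.

Two recent papers study neighbouring questions.
Terao \cite{Ter26} obtains running times governed by input sparsity for \emph{approximate} linear matroid intersection.
Choudhary, Kumar, and Saggi \cite{CKS26} use determinantal encodings of packing and covering to build sensitivity oracles.

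\subsubsection*{Algorithms for Other Matroid Classes}

For general matroids given by an oracle, the number of queries has been reduced in several recent works \cite{BMNT23,Ter23,Qua24}.
To our knowledge, all of these bounds are at least $\opt\cdot\sqrt r$ in the worst case.
Even at an optimistic price of $r$ field operations per query, this comes to $\opt\cdot r^{3/2}$, which exceeds $\opt\cdot r^{\omega-1}$.
For graphic matroids, specialized algorithms such as \cite{GW92} exploit the graph, and we claim no improvement there.

\subsubsection*{Sources of Our Techniques}

The general theme of replacing a generic matrix by a factored one appears in the work of Akmal and Jin \cite{AJ23}, who used it for graph connectivity and did not consider matroid union.
Our proof of \Cref{lem:moment} gives one common value to all variables in each part of a partition.
Guo, Li, Shangguan, Tamo, and Wootters \cite{GLSTW21} used this device with tree packings to study Reed--Solomon codes.

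Fast elimination on structured matrices is classical \cite{Mor80,BA80,GKO95}.
The $\tO(NR^{\omega-1})$ bounds we need are due to Bostan, Jeannerod, Mouilleron, and Schost \cite{BJS08,BJMS17}; see also \cite{KN26}.
We include proofs of the versions we use.
Our sampling step is a variant of \cite{KKT95,Kar98}, and our recursion for making decisions is in the spirit of \cite{Har09}.
What is new is the encoding of $k$-partitionability by a structured matrix whose width does not depend on $k$, and the method for recovering a partition without leaving this class of matrices.

\subsection{Organization}

\Cref{sec:prelim} fixes notation and collects facts about matroids and structured matrices, and \Cref{sec:overview} explains the main ideas.
\Cref{sec:encode} presents our encoding, and \Cref{sec:select} uses it to find an optimal set of columns.
\Cref{sec:encode-split} extends the encoding so that it describes ways to split this set in two, and \Cref{sec:partition} uses the extension to prove \Cref{thm:union,thm:cover}.
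\Cref{sec:conclusion} lists some remaining questions.
The proofs of two subroutines appear in \Cref{sec:app}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Input Assumptions}

The entries of $A$ lie in a field $\F$, and $a_e\in\F^r$ is column $e$, for $e\in[n]=\{1,\dots,n\}$.
We assume that no column is zero and that $k\le n$.
The assumption $\rank A=r$ is harmless.
By \cite[Theorem 1.1]{CKL13}, a maximal independent set of rows can be found with high probability in $\tO(\nnz(A)+(\rank A)^\omega)$ time, and deleting the other rows preserves all dependencies among columns.
Thus $r\le\opt\le\min(n,kr)$ and $n\le\nnz(A)\le nr$.

Random field elements are drawn independently and uniformly from a set $\Omega\subseteq\F$ of size at least $n^C$, for a large constant $C$.
If $\F$ is too small, we pass to an extension of degree $O(\log n)$.
This preserves linear independence and costs a polylogarithmic factor.
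``With high probability'' means with probability at least $1-n^{-c}$, where $c$ can be made any constant by increasing $C$.

\paragraph*{Matroid Terminology}

For $S\subseteq[n]$, we let $\rank S$ be the dimension of the span of the columns in $S$, and abbreviate $S\cup\{e\}$ by $S+e$.

\begin{proposition}[{\cite{Edm65a}; see also \cite[Chapter 42]{Sch03}}]
\label{prop:edmonds}
A set $S$ is $k$-partitionable if and only if $|W|\le k\rank W$ for all $W\subseteq S$.
The $k$-partitionable sets are the independent sets of a matroid.
\end{proposition}

We order the columns by decreasing weight, breaking ties by index, and write $e\prec f$ if $e$ comes first.
For $Q\subseteq[n]$, the set $\Greedy_k(Q)$ is obtained by scanning $Q$ in this order and keeping each element which leaves the kept set $k$-partitionable.
By \Cref{prop:edmonds} and the greedy algorithm for matroids, $\Greedy_k([n])$ is an optimal set for \textsf{$k$-Union}.
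An element is rejected exactly when it lies in the closure, in the matroid of \Cref{prop:edmonds}, of the earlier elements of $Q$.
So an element rejected in $Q$ is also rejected in every superset of $Q$.

Call a set $W$ \emph{tight} if $|W|=k\rank W$.

\begin{proposition}
\label{prop:tight}
Let $T$ be $k$-partitionable.
Then a union of tight subsets of $T$ is tight.
For $e\notin T$, the set $T+e$ fails to be $k$-partitionable if and only if $a_e$ lies in the span of a tight subset of $T$.
\end{proposition}
\begin{proof}
The function $k\rank W-|W|$ is submodular and nonnegative on subsets of $T$, so its zeros are closed under union.
By \Cref{prop:edmonds}, $T+e$ fails exactly when some $W\subseteq T$ has $|W|+1>k\rank(W+e)$.
As $|W|\le k\rank W\le k\rank(W+e)$, this says that $W$ is tight and $\rank(W+e)=\rank W$.
\end{proof}

\paragraph*{Matrix Notation}

We write $Z[S,F]$ for the submatrix of $Z$ with rows $S$ and columns $F$, with $\ast$ standing for all indices.
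We write $\ip{x}{y}=\sum_ix_iy_i$, and $Z^{-\top}$ for the transpose of $Z^{-1}$.
If $Z=\left(\begin{smallmatrix}Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{smallmatrix}\right)$ and $Z_{11}$ is invertible, the \emph{Schur complement} of the \emph{pivot block} $Z_{11}$ is $Z_{22}-Z_{21}Z_{11}^{-1}Z_{12}$.
Each minor of the Schur complement equals the minor of $Z$ obtained by adjoining the pivot rows and columns, divided by $\det Z_{11}$.
Taking one Schur complement after another is the same as taking a single one with the combined pivot block.

Suppose each row $e$ of $Z$ carries a \emph{node} $\alpha_e\in\F$, each column $f$ carries a node $\beta_f\in\F$, and all these nodes are distinct.
We say $Z$ is \emph{Cauchy-like of width $R$} if it is given to us by two matrices $G$ and $H$ with $R$ columns each, called its left and right \emph{factors}, such that
\[(\alpha_e-\beta_f)\,Z[e,f]=(GH^\top)[e,f]\qquad\text{for all }e,f.\]
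Equivalently, $D_\alpha Z-ZD_\beta=GH^\top$, where $D_\alpha$ and $D_\beta$ are the diagonal matrices of nodes.
Such a matrix is stored through its nodes and factors.
Its submatrices and its transpose are again Cauchy-like of width $R$.

\paragraph*{Matrix and Polynomial Computation}

Cauchy-like matrices can be inverted and eliminated by working on their factors.

\begin{proposition}[\cite{GKO95}]
\label{prop:schur}
Let $Z$ be Cauchy-like with factors $G,H$ and an invertible pivot block $Z_{11}$.
Split the rows of $G$ and $H$ into $G_1,G_2$ and $H_1,H_2$ accordingly, and set $\bar G=Z_{11}^{-1}G_1$ and $\bar H=Z_{11}^{-\top}H_1$.
Then $Z_{11}^{-1}$ is Cauchy-like with factors $-\bar G$ and $\bar H$, and the Schur complement of $Z_{11}$ is Cauchy-like with factors
\[G_2-Z_{21}\bar G\qquad\text{and}\qquad H_2-Z_{12}^\top\bar H.\]
\end{proposition}
\begin{proof}
For the first claim, multiply the defining equation of $Z_{11}$ by $Z_{11}^{-1}$ on both sides; the row and column nodes exchange roles.
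For the second, let $Z'$ be the Schur complement, and put
\[E_1=\begin{pmatrix}-Z_{21}Z_{11}^{-1}&I\end{pmatrix},\qquad E_2=\begin{pmatrix}-Z_{11}^{-1}Z_{12}\\ I\end{pmatrix}.\]
Then $E_1Z=\begin{pmatrix}0&Z'\end{pmatrix}$ and $ZE_2=\left(\begin{smallmatrix}0\\Z'\end{smallmatrix}\right)$.
Hence $E_1(D_\alpha Z-ZD_\beta)E_2=D'_\alpha Z'-Z'D'_\beta$, where the primed diagonal matrices hold the nodes of the remaining rows and columns.
The left side equals $(E_1G)(E_2^\top H)^\top$, which gives the stated factors.
\end{proof}

The next two propositions are proved in \Cref{sec:app}.

\begin{restatable}{proposition}{productprop}
\label{prop:product}
Let $Z$ be Cauchy-like of width $R$, with at most $N$ rows and at most $N$ columns.
For any matrix $B$ with $R$ columns, we can compute $ZB$ in $\tO(NR^{\omega-1})$ time.
\end{restatable}

\begin{restatable}{proposition}{elimprop}
\label{prop:elim}
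Let $Z$ be an $N\times N$ Cauchy-like matrix of width $R$ with factors $G,H$.
Define a set $I$, initially empty, by scanning the rows in order and adding row $e$ whenever $Z[I+e,[|I|+1]]$ is invertible.
Let $t$ be the final size of $I$, and let $P=Z[I,[t]]$.
We can compute $I$, $P^{-1}G[I,\ast]$, and $P^{-\top}H[[t],\ast]$ in $\tO(NR^{\omega-1})$ time.
\end{restatable}

\begin{proposition}[Schwartz--Zippel Lemma]
\label{prop:sz}
A nonzero polynomial of degree $d$ vanishes at a random point with coordinates in $\Omega$ with probability at most $d/|\Omega|$.
\end{proposition}

\section{Proof Overview}
\label{sec:overview}

\subsection{Generic Encodings}

The standard algebraic approach to \textsf{$k$-Union} has two steps.

\begin{description}
\item[Step 1: Encode]\hfill

Choose a random $x_e\in\F^k$ for each column $e$, and form $a_e\otimes x_e\in\F^{kr}$.
With high probability, a given set of these vectors is independent exactly when the corresponding columns are $k$-partitionable.

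\item[Step 2: Decode]\hfill

Run Gaussian elimination to find an optimal set.
Then change the vectors $x_e$ into multiples of unit vectors, one at a time, while preserving independence.
The unit vector given to $e$ names its part.
\end{description}

\noindent The decode step handles an unstructured matrix with $kr$ rows, and so costs at least $(kr)^\omega$ when $\opt=kr$.

\subsection{Finding an Optimal Set}

Akmal and Jin \cite{AJ23} met a similar obstacle when computing edge connectivities up to a bound $k$ in a graph with $n'$ vertices and $m$ edges.
The encoding of \cite{CLL13} requires inverting $I-K$, for an $m\times m$ random matrix $K$.
They replaced each nonzero entry $K[e,f]$ by a sum $\sum_{i=1}^kx_{i,e}\,y_{i,f}$, which makes $K$ a product $LR$ with inner dimension $kn'$.
Nothing is lost, since the variables can be set so that the $i^{\text{th}}$ summand carries the $i^{\text{th}}$ of $k$ disjoint paths.
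Time is saved, since the identity $(I-LR)^{-1}=I+L(I-RL)^{-1}R$ moves the inversion to the small dimension.

\subsubsection*{Our Improvement}

We cannot ask for our matrix to have low rank, because its rank is the quantity we want to compute.
We can, however, ask for it to have low rank after its entries are rescaled.
Take a sum of $k$ products, and choose its terms so that it telescopes:
\[Z[e,f]=\ip{a_e}{w_f}\sum_{i=0}^{k-1}\alpha_e^{\,i}\beta_f^{\,k-1-i}=\ip{a_e}{w_f}\cdot\frac{\alpha_e^k-\beta_f^k}{\alpha_e-\beta_f}.\]
Here $\alpha_e,\beta_f\in\F$ and $w_f\in\F^r$ are random.
Again nothing is lost, since we can give the value $\alpha_e=\gamma_i$ to every column in the $i^{\text{th}}$ part of a partition.
On the other hand, the matrix with entries $(\alpha_e-\beta_f)Z[e,f]$ has rank at most $2r$.
So $Z$ is Cauchy-like of width $2r$, and \Cref{prop:schur} takes over the role of the identity for $(I-LR)^{-1}$.

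This lets us run the greedy algorithm on $N$ columns in $\tO(Nr^{\omega-1})$ time.
Random sampling then reduces the number of columns we must process in this way to $\tO(\opt)$.

\subsection{Finding a Partition}

It remains to partition a set $S$ which is known to be $k$-partitionable.
The natural method is to move each $\alpha_e$ to one of $\gamma_1,\dots,\gamma_k$.
But this changes the nodes of $Z$, on which all of our factored representations depend.

\subsubsection*{Our Improvement}

We keep the nodes fixed, and ask only which \emph{half} of the $k$ parts each element should join.
Each element gets two candidate rows, one for each half, and both rows use the same node.
Any linear combination of the two is then a Cauchy-like row with that node.
An undecided element is represented by a random combination, and making a decision changes just one row of the left factor.

To decide one half of the elements, we eliminate the rows of the other half and recurse on the Schur complement.
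This has half the size and the same width, so all of $S$ is decided in $\tO(|S|r^{\omega-1})$ time.
After $O(\log k)$ rounds of halving, every element has a part.

\section{Encoding Partitionable Sets}
\label{sec:encode}

Introduce a variable $\alpha_e$ for each $e\in[n]$, and define
\[u_e^{(k)}=a_e\otimes(1,\alpha_e,\dots,\alpha_e^{k-1}).\]
These vectors have $kr$ entries, which lie in the field $\F(\alpha)$ of rational functions.

\begin{lemma}
\label{lem:moment}
The vectors $u_e^{(k)}$ for $e\in S$ are linearly independent over $\F(\alpha)$ if and only if $S$ is $k$-partitionable.
\end{lemma}
\begin{proof}
If $S$ is not $k$-partitionable, \Cref{prop:edmonds} gives $W\subseteq S$ with $|W|>k\rank W$.
The vectors indexed by $W$ lie in the tensor product of the span of $W$ with $\F(\alpha)^k$.
This space has dimension $k\rank W$, so they are dependent.

Now let $S$ be partitioned into independent sets $S_1,\dots,S_k$.
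Pick distinct $\gamma_1,\dots,\gamma_k\in\F$, and substitute $\alpha_e=\gamma_i$ for all $e\in S_i$.
The vectors $v_i=(1,\gamma_i,\dots,\gamma_i^{k-1})$ form a basis of $\F^k$, so $\F^r\otimes\F^k$ is the direct sum of the spaces $\F^r\otimes v_i$.
The substituted vectors indexed by $S_i$ are independent and lie in the $i^{\text{th}}$ summand.
Hence all the substituted vectors are independent, and some $|S|\times|S|$ minor was a nonzero polynomial before the substitution.
\end{proof}

These vectors are too long to write down, so we compress them.

\begin{lemma}
\label{lem:compress}
Let $\mathbb K$ be a field, and let $\psi(z)$ be a vector of $D$ distinct monomials in a tuple of variables $z$.
Let $u_1,\dots,u_t\in\mathbb K^D$, and let $z_1,\dots,z_t$ be disjoint copies of $z$.
The determinant of the $t\times t$ matrix with entries $\ip{u_i}{\psi(z_f)}$ is a nonzero polynomial if and only if $u_1,\dots,u_t$ are linearly independent.
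\end{lemma}
\begin{proof}
A dependency among the $u_i$ is a dependency among the rows.
For the converse we use induction on $t$, the case $t=0$ being trivial.
Expanding along the last column writes the determinant as $\ip{\sum_ic_iu_i}{\psi(z_t)}$, where the cofactors $c_i$ do not involve $z_t$.
By induction $c_t\neq0$.
The $u_i$ remain independent over $\mathbb K(z_1,\dots,z_{t-1})$, so $\sum_ic_iu_i\ne0$.
Its entries are the coefficients of distinct monomials in $z_t$, so the determinant is nonzero.
\end{proof}

For each $f\in[n]$, introduce a variable $\beta_f$ and a vector $w_f$ of $r$ variables.
Let $\psi_k(w,\beta)=w\otimes(\beta^{k-1},\dots,\beta,1)$, and define the $n\times n$ symbolic matrix $Z$ by
\begin{equation}
\label{eq:Z}
Z[e,f]=\ip{u_e^{(k)}}{\psi_k(w_f,\beta_f)}=\ip{a_e}{w_f}\sum_{i=0}^{k-1}\alpha_e^{\,i}\beta_f^{\,k-1-i}.
\end{equation}
The sum telescopes, which gives
\begin{equation}
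\label{eq:factors}
(\alpha_e-\beta_f)\,Z[e,f]=\ip{(\alpha_e^ka_e,\;-a_e)}{(w_f,\;\beta_f^kw_f)}.
\end{equation}

\begin{lemma}
\label{lem:minors}
Let $S,F\subseteq[n]$ with $|S|=|F|$.
Then $\det Z[S,F]$ is a nonzero polynomial if and only if $S$ is $k$-partitionable.
\end{lemma}
\begin{proof}
The entries of $\psi_k$ are distinct monomials.
Apply \Cref{lem:compress} with $\mathbb K=\F(\alpha)$, and then \Cref{lem:moment}.
\end{proof}

The choice of $F$ plays no role in \Cref{lem:minors}.
This is why our eliminations never have to search for a pivot column.

\begin{lemma}
\label{lem:greedy}
For any $Q\subseteq[n]$ and $k\le n$, we can compute $\Greedy_k(Q)$ with high probability in $\tO(|Q|r^{\omega-1})$ time.
\end{lemma}
\begin{proof}
Let $N=|Q|$, and consider $Z[Q,[N]]$ with its rows ordered by $\prec$.
By \Cref{lem:minors}, the scan described in \Cref{prop:elim}, applied to this symbolic matrix, returns $\Greedy_k(Q)$.
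That scan tests $N$ minors, each of degree at most $n^2$.

Substitute random values for the variables.
By \Cref{prop:sz}, with high probability the nodes are distinct, and the nonzero polynomials among these $N$ minors stay nonzero.
The scan then makes the same decisions on the substituted matrix.
By \cref{eq:factors}, that matrix is Cauchy-like of width $2r$, and its factors can be written down in $\tO(Nr)$ time using repeated squaring.
Now apply \Cref{prop:elim}.
\end{proof}

\section{Selection Algorithm}
\label{sec:select}

Applying \Cref{lem:greedy} to $Q=[n]$ already finds an optimal set in $\tO(nr^{\omega-1})$ time.
In this section we replace $n$ by $\opt$, by discarding most columns after a single inner product each.

\paragraph*{Additional Definitions}

For $P\subseteq[n]$, let
\[T(P)=\Greedy_k(P),\qquad J(P)=\Greedy_1(P\setminus T(P)),\qquad K(P)=T(P)\cup J(P).\]
So $J(P)$ is a basis for the rejected columns, and $|K(P)|\le\opt+r\le2\,\opt$.
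Say that $e$ is \emph{covered} by $P$ if $a_e$ lies in the span of the columns $f\in J(P)$ with $f\prec e$.

\begin{lemma}
\label{lem:cover}
The following hold for all $P,Q\subseteq[n]$.
\begin{enumerate}
\item If $e$ is covered by $P$ and $P+e\subseteq Q$, then $e\notin K(Q)$.
\item Every element of $P\setminus K(P)$ is covered by $P$.
\item If $e\notin P$ is not covered by $P$, then $e\in K(P+e)$.
\item If $K(Q)\subseteq P\subseteq Q$, then $T(P)=T(Q)$ and $J(P)=J(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, let $J'$ and $T'$ consist of the elements preceding $e$ in $J(P)$ and $T(Q)$ respectively.
Each $f\in J'$ is rejected by $\Greedy_k$ in $P$, and hence in $Q$.
So $T'+f$ is not $k$-partitionable, and by \Cref{prop:tight}, $a_f$ lies in the span of a tight subset of $T'$.
The union of these subsets is tight and spans $a_e$.
By \Cref{prop:tight} again, $e\notin T(Q)$.
Moreover, $a_e$ is spanned by $J'$, which consists of earlier elements of $Q\setminus T(Q)$.
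So $e\notin J(Q)$.

Item 2 is the definition of $J(P)$.
For item 3, suppose $e\notin T(P+e)$.
Then $T(P+e)=T(P)$, so the scans defining $J(P+e)$ and $J(P)$ agree until $e$ is reached, and $e$ is kept.
For item 4, note that deleting elements which both scans reject changes neither scan.
\end{proof}

\paragraph*{The Algorithm}

\Cref{alg:select} maintains $T(P)$ and $J(P)$ for a random set $P$ whose size keeps doubling.

\begin{algorithm}[ht]
\caption{Finding an optimal set for \textsf{$k$-Union}.}
\label{alg:select}
\begin{algorithmic}[1]
\State Randomly permute $[n]$, and let $P_i$ be the first $\min(n,2^i-1)$ elements of the permutation.
\State Set $T\gets\emptyset$ and $J\gets\emptyset$.
\For{$i=1,\dots,\lceil\log_2(n+1)\rceil$}
\State Let $U_i$ be the set of elements of $P_i\setminus P_{i-1}$ which are not covered by $P_{i-1}$.\label{step:filter}
\State Set $Q\gets T\cup J\cup U_i$, then $T\gets\Greedy_k(Q)$, then $J\gets\Greedy_1(Q\setminus T)$.\label{step:greedy}
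\EndFor
\State Output $T$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:select}
\Cref{alg:select} can be implemented so that it outputs $\Greedy_k([n])$ with high probability, in expected time $\tO(\nnz(A)+\opt\cdot r^{\omega-1})$.
\end{theorem}
\begin{proof}
Suppose first that steps \ref{step:filter} and \ref{step:greedy} make no errors.
We claim that $T=T(P_i)$ and $J=J(P_i)$ after round $i$.
By induction, round $i$ uses $Q=K(P_{i-1})\cup U_i$.
Every element of $P_i\setminus Q$ is covered by $P_{i-1}$, by item 2 of \Cref{lem:cover} and the definition of $U_i$.
So $K(P_i)\subseteq Q\subseteq P_i$ by item 1, and the claim follows from item 4.
In the last round $P_i=[n]$, so the output is correct.

To implement step \ref{step:filter}, list the columns of $J$ in the order $\prec$ and extend them to a basis $b_1,\dots,b_r$ of $\F^r$.
Compute the dual basis $b_1^*,\dots,b_r^*$, choose random $\xi_1,\dots,\xi_r$, and form $y_t=\sum_{j>t}\xi_jb_j^*$ for $0\le t\le r$.
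All this takes $\tO(r^\omega)$ time.
If exactly $t$ elements of $J$ precede $e$, then $\ip{a_e}{y_t}$ is a linear form in the $\xi_j$, and it is identically zero if and only if $e$ is covered.
By \Cref{prop:sz}, testing this inner product is correct with high probability.
Each column is tested once, so these tests take $\tO(\nnz(A))$ time in total.
Step \ref{step:greedy} takes $\tO((\opt+|U_i|)r^{\omega-1})$ time by \Cref{lem:greedy}.

It remains to bound $|U_i|$.
Let $p=|P_{i-1}|=2^{i-1}-1$, and let $e$ be the element at any fixed later position of the permutation.
Conditioned on the set $P_{i-1}+e$, the element $e$ is uniform among its $p+1$ members.
By item 3 of \Cref{lem:cover}, $e$ is uncovered only if it lies in $K(P_{i-1}+e)$, which has probability at most $2\,\opt/(p+1)$.
Round $i$ considers at most $p+1$ positions, so the expected size of $U_i$ is at most $2\,\opt$.

Summing over the $O(\log n)$ rounds, and using $r\le\opt$, gives the stated bound for runs without errors.
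An error occurs with probability at most $1/n$, and every run takes $\tO(nr^{\omega-1})$ time, so runs with errors do not affect the bound.
\end{proof}

\section{Encoding Splits}
\label{sec:encode-split}

Fix a $k$-partitionable set $S$ of size $N$, and write $k=k_0+k_1$ with $k_0,k_1\ge1$.
An \emph{assignment} is a map $\sigma\colon S\to\{0,1,\star\}$, where $\star$ means undecided.
A \emph{split} is an assignment with no undecided elements, in which $\sigma^{-1}(b)$ is $k_b$-partitionable for both $b\in\{0,1\}$.
An assignment is \emph{feasible} if its undecided elements can be given values which make it a split.
As $S$ is $k$-partitionable, the assignment which leaves everything undecided is feasible.

We use the variables $\alpha_e$ and $\beta_f$ as before, together with a variable $d_e$ for each $e\in S$, and two vectors $w_f^0,w_f^1$ of $r$ variables for each $f\in[N]$.
For $b\in\{0,1\}$, define a matrix with rows $S$ and columns $[N]$ by
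\[Z^b[e,f]=\ip{u_e^{(k_b)}}{\psi_{k_b}(w_f^b,\beta_f)}.\]
For any two matrices $M^0,M^1$ of the same shape with rows indexed by elements of $S$, let $M^\sigma$ be the matrix with rows
\begin{equation}
\label{eq:mix}
M^\sigma[e,\ast]=\begin{cases}M^{\sigma(e)}[e,\ast]&\text{if }\sigma(e)\in\{0,1\}\\ M^0[e,\ast]+d_e\,M^1[e,\ast]&\text{if }\sigma(e)=\star.\end{cases}
\end{equation}

\begin{lemma}
\label{lem:feasible}
If $\sigma$ is feasible, then every minor of $Z^\sigma$ is a nonzero polynomial.
If $\sigma$ is not feasible, then $\det Z^\sigma=0$.
\end{lemma}
\begin{proof}
First let $\tau$ be an assignment with no undecided elements.
Put $u_e=(u_e^{(k_0)},0)$ if $\tau(e)=0$, and $u_e=(0,u_e^{(k_1)})$ if $\tau(e)=1$.
Then
\[Z^\tau[e,f]=\big\langle u_e,\;\big(\psi_{k_0}(w_f^0,\beta_f),\,\psi_{k_1}(w_f^1,\beta_f)\big)\big\rangle,\]
and the entries of the second vector are distinct monomials.
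By \Cref{lem:moment}, the $u_e$ are independent exactly when $\tau$ is a split.
So by \Cref{lem:compress}, every minor of $Z^\tau$ is nonzero if $\tau$ is a split, and $\det Z^\tau=0$ otherwise.

Now let $\sigma$ be arbitrary.
A minor of $Z^\sigma$ is multilinear in the variables $d_e$.
Its coefficients are the corresponding minors of the matrices $Z^\tau$, as $\tau$ ranges over the ways to decide the undecided elements.
Both claims follow.
\end{proof}

By \cref{eq:factors}, after substituting values with distinct nodes, $Z^0$ and $Z^1$ are Cauchy-like of width $4r$.
They have the \emph{same} nodes, and we can give them the \emph{same} right factor, with rows
\[(w_f^0,\;\beta_f^{k_0}w_f^0,\;w_f^1,\;\beta_f^{k_1}w_f^1).\]
The rows of their left factors are then $(\alpha_e^{k_0}a_e,-a_e,0,0)$ and $(0,0,\alpha_e^{k_1}a_e,-a_e)$ respectively.
We call two Cauchy-like matrices with the same nodes and right factor a \emph{pair}.
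If $M^0,M^1$ form a pair, then $M^\sigma$ is Cauchy-like of the same width: its left factor comes from applying \cref{eq:mix} to the two left factors.

\section{Partitioning Algorithm}
\label{sec:partition}

To find a split of $S$, we substitute random values for all variables, set $\sigma(e)=\star$ for every $e\in S$, and call $\textsc{Split}(S,Z^0,Z^1)$ from \Cref{alg:split}.
The assignment $\sigma$ is shared by all recursive calls.
In each call, $M^0$ and $M^1$ are $|L|\times|L|$ matrices with rows indexed by $L$.

\begin{algorithm}[ht]
\caption{The procedure $\textsc{Split}(L,M^0,M^1)$, which decides every element of $L$.}
\label{alg:split}
\begin{algorithmic}[1]
\If{$L$ has a single element $e$}
\State Set $\sigma(e)\gets0$ if the entry of $M^0$ is nonzero, and $\sigma(e)\gets1$ otherwise. Return.\label{step:leaf}
\EndIf
\State Divide $L$ into sets $L_1$ and $L_2$ of sizes $\lceil|L|/2\rceil$ and $\lfloor|L|/2\rfloor$.
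\For{$(L',L'')=(L_1,L_2)$, and then $(L',L'')=(L_2,L_1)$}
\State Let $P$ consist of the first $|L''|$ columns of $M^\sigma[L'',\ast]$, for the current $\sigma$. Abort if some leading principal minor of $P$ is zero.\label{step:pivot}
\State For $b\in\{0,1\}$, let $\hat M^b$ be the Schur complement of $P$ in $\begin{pmatrix}M^\sigma[L'',\ast]\\M^b[L',\ast]\end{pmatrix}$.\label{step:schur}
\State Call $\textsc{Split}(L',\hat M^0,\hat M^1)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:split}
With high probability, \Cref{alg:split} ends with $\sigma$ equal to a split of $S$.
It can be implemented to run in $\tO(|S|r^{\omega-1})$ time.
\end{theorem}
\begin{proof}
We first describe what each call knows about the original matrices.
A call on $L$ changes $\sigma$ only on $L$, and its matrices have columns indexed by some $F\subseteq[N]$ with $|F|=|L|$.

\begin{claim}
\label{claim:invariant}
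Throughout a call on $L$, the block $Z^\sigma[S\setminus L,[N]\setminus F]$ is invertible.
For every assignment $\tau$ which agrees with $\sigma$ outside $L$, the Schur complement of this block in $Z^\tau$ is $M^\tau$.
\end{claim}
\begin{claimproof}
In the first call the block is empty and there is nothing to prove.
Suppose the claim holds for a call on $L$, consider its recursive call on $L'$, and let $\tau$ agree with $\sigma$ outside $L'$.
Once the pivot rows are fixed, each row of a Schur complement is a linear function of the corresponding original row.
So $\hat M^\tau$ is the Schur complement of the invertible block $P$ in $M^\tau$.
Composing the two Schur complements gives the claim for $L'$.
\end{claimproof}

Now imagine running the algorithm on the symbolic matrices, without substituting values.
This run is deterministic, and we show by induction over its steps that $\sigma$ stays feasible.
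By \Cref{claim:invariant}, each minor tested in step \ref{step:pivot} is, up to sign, a quotient of two minors of $Z^\sigma$.
These are nonzero by \Cref{lem:feasible}, so the run does not abort.
In step \ref{step:leaf}, let $\tau$ be $\sigma$ with the value of $e$ changed to $0$.
By \Cref{claim:invariant}, the entry of $M^0$ is nonzero exactly when $\det Z^\tau\ne0$, which by \Cref{lem:feasible} holds exactly when $\tau$ is feasible.
If $\tau$ is not feasible, then setting $\sigma(e)=1$ is, because $\sigma$ was feasible.
So the symbolic run ends with a split.

The decisions of this run depend only on which of $O(N\log N)$ specific minors are zero, and each minor has degree $O(n^2)$.
By \Cref{prop:sz}, with high probability the nodes are distinct and all the nonzero minors on this list stay nonzero under the random substitution.
The actual run then makes the same decisions as the symbolic one.

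For the running time, we store $M^0,M^1$ as a pair of width $4r$.
Then $P$ is Cauchy-like of width $4r$.
Its leading principal minors are all nonzero exactly when the scan in \Cref{prop:elim} accepts every row.
So that proposition carries out step \ref{step:pivot}, and supplies the matrices $\bar G$ and $\bar H$ of \Cref{prop:schur}.
Three applications of \Cref{prop:product} then give the factors of $\hat M^0$ and $\hat M^1$ in step \ref{step:schur}.
The new right factor in \Cref{prop:schur} depends only on the old right factor and the pivot rows, so $\hat M^0,\hat M^1$ again form a pair of width $4r$.

A call on $L$ therefore takes $\tO(|L|r^{\omega-1})$ time outside its recursive calls.
The recursion has $O(\log N)$ levels, and the sets $L$ on each level are disjoint, which gives the stated bound.
\end{proof}

Our two main theorems now follow.

\unionthm*
\begin{proof}
By \Cref{thm:select}, we can find the optimal set $T=\Greedy_k([n])$ within the stated time.
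It has $\opt$ elements.

We partition $T$ recursively.
Given a $k'$-partitionable set $S$, we stop if $S$ is empty or $k'=1$.
Otherwise we apply \Cref{thm:split} with $k_0=\lceil k'/2\rceil$ and $k_1=\lfloor k'/2\rfloor$, using fresh random values, and recurse on the two sides of the split.
The nonempty sets at which we stop are independent, they partition $T$, and there are at most $k$ of them.

The recursion has $O(\log k)$ levels, and the sets on each level are disjoint subsets of $T$.
So it takes $\tO(\opt\cdot r^{\omega-1})$ time.
It uses \Cref{thm:split} at most $O(n\log n)$ times, and a union bound shows that all of these uses succeed with high probability.
\end{proof}

\coverthm*
\begin{proof}
Give every column weight one.
The columns can be covered by $k$ independent sets exactly when $\opt=n$, and this holds for $k=n$.
So binary search solves \textsf{Covering} with $O(\log n)$ calls to \Cref{thm:union}.
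Each takes $\tO(nr^{\omega-1})$ time, because $\nnz(A)\le nr$ and $\opt\le n$.

There are $k$ disjoint bases exactly when $\opt=kr$, and in that case the output of \textsf{$k$-Union} consists of such bases.
We find $k^*$ by doubling $k$ and then using binary search.
This makes $O(\log n)$ calls, all with $k\le2k^*$, and each takes $\tO(\nnz(A)+k^*r^\omega)$ time.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that packing and covering in a linear matroid cost no more, up to logarithmic factors, than reading the matrix and running Gaussian elimination on the output.
Three questions seem to us the most natural next steps.

\begin{enumerate}
\item
Is there a deterministic algorithm with the same running time?
Our encoding uses only one random scalar per column of $A$ to decide partitionability in \Cref{lem:moment}, which may make it a good starting point.

\item
Suppose each column comes with a multiplicity written in binary.
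Treating the copies separately makes our running time linear in $\opt$, which can now be exponentially large.
Can the dependence on the multiplicities be made logarithmic at a comparable cost in $n$ and $r$?

\item
Our encoding relies on the $k$ matroids being equal.
Can the union of $k$ different linear matroids of rank $r$ on $kr$ elements be computed in $k^{2+o(1)}r^\omega$ time?
For $r=1$ this is bipartite matching in dense graphs.
\end{enumerate}

\appendix

\section{Computing with Cauchy-like Matrices}
\label{sec:app}

The results of this appendix are known in substance \cite{Mor80,BA80,BJS08,BJMS17}.
We prove them in the exact form used above.
For polynomials of degree $O(d)$, multiplication, truncated power series division, and evaluation or interpolation at $O(d)$ distinct points all take $\tO(d)$ time \cite{GG13}.
By evaluation and interpolation, two $R\times R$ matrices of such polynomials can be multiplied in $\tO(dR^\omega)$ time.

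\subsection{Multiplication}

\productprop*
\begin{proof}
If $N\le R$, we compute $GH^\top$, divide entrywise to get $Z$, and multiply by $B$.
Cutting the matrices into $N\times N$ blocks, this takes $O(RN^{\omega-1})\le O(NR^{\omega-1})$ time.

Suppose $N>R$, and let $d=\lceil N/R\rceil$.
Write $g_e$, $h_f$, and $b_f$ for the rows of $G$, $H$, and $B$.
Row $e$ of $ZB$ is $g_e\Phi(\alpha_e)$, where
\[\Phi(x)=\sum_f\frac{h_f^\top b_f}{x-\beta_f}\]
is an $R\times R$ matrix of rational functions.

Divide the rows of $Z$ into groups $E_1,\dots,E_R$ and its columns into groups $F_1,\dots,F_R$, each of size at most $d$.
Let $q_t(x)=\prod_{f\in F_t}(x-\beta_f)$.
By interpolation, find row vectors of polynomials $\mathcal G_s$, $\mathcal H_t$, and $\mathcal B_t$, each of degree less than the size of its group, such that
\[\mathcal G_s(\alpha_e)=g_e,\qquad\mathcal H_t(\beta_f)=h_f,\qquad\mathcal B_t(\beta_f)=q_t'(\beta_f)\,b_f\]
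for all $e\in E_s$ and $f\in F_t$.
Empty groups get the zero vector.
Stack these vectors into $R\times R$ matrices $\mathcal G$, $\mathcal H$, and $\mathcal B$.

The matrix $\mathcal H_t^\top\mathcal B_t/q_t$ has at most simple poles, located at the $\beta_f$ with $f\in F_t$, and its residue at $\beta_f$ is $h_f^\top b_f$.
Therefore
\begin{equation}
\label{eq:partial}
\Phi=\sum_{t=1}^R\frac{\mathcal H_t^\top\mathcal B_t}{q_t}-\Pi,
\end{equation}
where $\Pi$ is the polynomial part of the sum, and has degree less than $d$.
To compute $\Pi$, expand each $\mathcal B_t/q_t$ as a series in $1/x$, keep the terms $x^{-1},\dots,x^{-d}$, and stack the results into a matrix $\hat{\mathcal B}$.
Since $\mathcal H$ has degree less than $d$, the omitted terms do not affect the polynomial part.
So $\Pi$ is the polynomial part of $\mathcal H^\top\hat{\mathcal B}$.

Next compute $\mathcal G\mathcal H^\top$.
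For each $s$ and $t$, interpolate a polynomial $\mathcal W[s,t]$ of degree less than $d$ which agrees with $(\mathcal G\mathcal H^\top)[s,t]/q_t$ at the nodes of $E_s$.
This is possible because no $\alpha_e$ is a root of $q_t$.
By \cref{eq:partial}, for $e\in E_s$, row $s$ of $\mathcal W\mathcal B-\mathcal G\Pi$ evaluates at $\alpha_e$ to $g_e\Phi(\alpha_e)$.

In total we used four products of $R\times R$ polynomial matrices and $O(R^2)$ operations on single polynomials, all of degree $O(d)$.
This takes $\tO(dR^\omega)=\tO(NR^{\omega-1})$ time.
\end{proof}

\subsection{Elimination}

\elimprop*
\begin{proof}
For $N=1$ we compute the single entry of $Z$ and finish in $O(R)$ time.
Otherwise, let $N_1=\lceil N/2\rceil$ and $N_2=N-N_1$.

While scanning the first $N_1$ rows, the rule looks only at the first $N_1$ columns.
So we recurse on the leading $N_1\times N_1$ submatrix.
This returns a set $I_1$ of size $t_1$, which determines the block $P_{11}=Z[I_1,[t_1]]$, together with
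\[\bar G_1=P_{11}^{-1}G[I_1,\ast]\qquad\text{and}\qquad\bar H_1=P_{11}^{-\top}H[[t_1],\ast].\]

Take the submatrix of $Z$ formed by $I_1$ and the last $N_2$ rows, and by the first $t_1+N_2$ columns.
Let $Z'$ be the Schur complement of $P_{11}$ in it.
This is an $N_2\times N_2$ Cauchy-like matrix of width $R$, and we obtain its factors from \Cref{prop:schur,prop:product}.
For any set $J$ of rows of $Z'$, we have
\[\det Z[I_1\cup J,[t_1+|J|]]=\det P_{11}\cdot\det Z'[J,[|J|]].\]
So the rest of the scan of $Z$ is the same as the scan of $Z'$.
We recurse on $Z'$, obtaining a set $I_2$ and matrices $\bar G_2$ and $\bar H_2$, and we set $I=I_1\cup I_2$.

Write $P=\left(\begin{smallmatrix}P_{11}&P_{12}\\P_{21}&P_{22}\end{smallmatrix}\right)$.
The Schur complement of $P_{11}$ in $P$ is $Z'[I_2,[|I_2|]]$, and the factors of $Z'$ are as stated in \Cref{prop:schur}.
Block back-substitution therefore gives
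\[P^{-1}G[I,\ast]=\begin{pmatrix}\bar G_1-P_{11}^{-1}P_{12}\bar G_2\\\bar G_2\end{pmatrix},\qquad
P^{-\top}H[[t],\ast]=\begin{pmatrix}\bar H_1-P_{11}^{-\top}P_{21}^\top\bar H_2\\\bar H_2\end{pmatrix}.\]
The blocks $P_{12}$ and $P_{21}$ are submatrices of $Z$, and \Cref{prop:schur} gives the factors of $P_{11}^{-1}$.
So four more applications of \Cref{prop:product} evaluate these formulas.

We make two recursive calls of half the size and spend $\tO(NR^{\omega-1})$ time outside them, so the total time is $\tO(NR^{\omega-1})$.
\end{proof}

\end{document}
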